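\documentclass{article}

\usepackage{indentfirst}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\def\co{\colon\thinspace}
\DeclareMathOperator{\ind}{ind}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Non-separating spheres and Property G by cut-and-paste}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ni used twisted Heegaard Floer homology to show that a null-homologous knot with irreducible complement has Property G whenever the ambient $3$--manifold contains a non-separating sphere. We give a proof that uses no Floer homology, foliations or sutured manifold hierarchies. They are replaced by one Euler characteristic count, adapted from Klyachko's work on equations over groups.
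\end{abstract}

\section{Introduction}

A Seifert surface $F$ for a knot $K\subset Y$ can be capped off to a closed surface $\widehat F$ in the zero surgery $Y_0(K)$. One would like to know which properties of $F$ can be read from $\widehat F$. For classical knots the basic result is in \cite{G3}.

\begin{thm*}[Gabai]
If $F$ is a Seifert surface of least genus for $K\subset S^3$, then $\widehat F$ minimizes the Thurston norm in $S^3_0(K)$. If $S^3_0(K)$ is a surface bundle over $S^1$, then $K$ is fibered.
\end{thm*}

Ni \cite{Ni} named these two conclusions ``Property G''. We recall his definitions. All manifolds are oriented, $Y$ is closed and connected, and $x(\cdot)$ denotes the Thurston norm.

\begin{defn}
A {\it Seifert-like surface} for a knot $K\subset Y$ is a compact oriented surface with boundary $K$. A connected one is a {\it Seifert surface}. Both are regarded as proper surfaces in the exterior of $K$.
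\end{defn}

\begin{defn}
A proper surface $F$ in a compact $3$--manifold $M$ is {\it taut} if it is incompressible, it minimizes $x$ in its class in $H_2(M,\partial F)$, and no nonempty proper union of its components is null-homologous.
\end{defn}

\begin{defn}
A null-homologous knot $K\subset Y$ has {\it Property G} if:

\noindent(G1) $\widehat F$ is taut in $Y_0(K)$ for every taut Seifert-like surface $F$;

\noindent(G2) whenever $F$ is a Seifert surface and $Y_0(K)$ fibers over $S^1$ with fiber in the class $[\widehat F]$, the knot $K$ is fibered with fiber in the class $[F]$.
\end{defn}

We give an elementary proof of the following result, \cite[Theorem~1.4]{Ni}. (That paper also has a theorem on cosmetic surgery, which we do not treat.)

\begin{thm}[Ni]\label{thm:PropG}
Let $K$ be a null-homologous knot in a closed $3$--manifold $Y$. If $Y$ contains a non-separating sphere and $Y-K$ is irreducible, then $K$ has Property G.
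\end{thm}

The proof in \cite{Ni} rests on taut foliations, their approximation by contact structures, the nonvanishing of Floer homology coming from symplectic fillings, and the theorem that knot Floer homology detects fibered knots. The other established approach to such statements is through sutured manifold hierarchies. Gabai \cite{G3} treated in this way reducible manifolds with torsion-free $H_1$, and related results on the Thurston norm appear in \cite{Sch,La,Ta,BT}.

Our approach is direct. Suppose a surface in $Y_0(K)$ meets the core of the surgery with both signs. We remove two intersection points by adding a tube, and then restore the Euler characteristic by compressing along a piece of the non-separating sphere. The work lies in finding a suitable piece. Lemma~\ref{lem:Clock} finds one, and a second use of the same lemma shows that its boundary is essential. Both halves of Property G follow.

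Several ingredients are borrowed. The count in Lemma~\ref{lem:Clock} is a form of Klyachko's ``car crash'' argument \cite{Kl,FR}, including his device of stopping one family of cars while the other moves. Intersection graphs and Scharlemann cycles are used as in \cite{CGLS,G3}, and tubing and compressing as in \cite{Ta,BT}. The index is Scharlemann's \cite{Sch}, and spinning goes back to \cite{G1}. The way product disks and annuli are extracted from a sum of two surfaces in Proposition~\ref{prop:Product} is due to Gabai \cite{G3}; see also \cite[Section~3]{NiSurg}. What appears to be new is that Klyachko's count can replace the hierarchy.

Section~2 sets up the surfaces we work with. In Section~3 we carry out the count and use it to remove intersections of the wrong sign. Theorem~\ref{thm:PropG} is deduced in Section~4.

\section{Preliminaries on surfaces in the knot exterior}

From now on $Y$ and $K$ are as in Theorem~\ref{thm:PropG}. Let $M$ be the exterior of $K$, and write $Y_0=Y_0(K)=M\cup V$, where $V$ is a solid torus with core $K^*$. A {\it longitude} is a curve of slope zero on $\partial M$. Every longitude we use meets every meridian we use exactly once. If a surface $Q\subset M$ meets $\partial M$ in longitudes, $\widehat Q$ denotes the result of capping them off with meridian disks of $V$.

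Fix a non-separating sphere $S\subset Y$ that meets $K$ in the least possible number $p$ of points, and let $P=S\cap M$. Then $p$ is positive because $M$ is irreducible, and even because $K$ is null-homologous.

Besides the loop theorem and innermost disk arguments, we quote two classical facts.

\vspace{3pt}\noindent(T) \cite[Lemma~1]{Th} A surface representing $m\alpha\in H_2(M,\partial M)$, with $m\ge1$, is a disjoint union of $m$ surfaces representing $\alpha$.

\vspace{3pt}\noindent(W) \cite[Section~3]{Wa} Let $C\ne S^2$ be a compact connected surface. In $C\times[0,1]$, a connected incompressible surface other than a sphere, whose boundary consists of one core circle of each annulus of $\partial C\times[0,1]$, is isotopic to a level. A disk meeting $\partial C\times[0,1]$ in two vertical arcs, or an incompressible annulus running from $C\times0$ to $C\times1$, is isotopic to a vertical one.

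\subsection{Tubing and compressing}

Let $T\subset M$ be an oriented surface meeting $\partial M$ in meridians or in longitudes, and let $H\subset\partial M$ be the annulus between two adjacent ones. A {\it tube disk} for $T$ at $H$ is a disk $D\subset M$, with interior disjoint from $T\cup\partial M$, whose boundary consists alternately of arcs in $T$ and spanning arcs of $H$. It is a {\it Scharlemann disk} if $\partial D$ always crosses $H$ in the same direction. In that case an arc of $\partial D\cap T$ joins the two circles of $\partial H$, so $H$ lies on the same side of $T$ at both of them.

Whenever $H$ lies on the same side of $T$ at both ends, we can push $T\cup H$ off $\partial M$ near $H$ to get an oriented surface $T'$, and then surger $T'$ along $D$. We call this {\it tubing and compressing}. It removes two boundary circles, and it preserves the Euler characteristic and the homology class of the capped-off surface. If $D$ is a Scharlemann disk, then $\partial D$ is non-separating in $T'$, so a sphere is turned into a sphere.

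\begin{lem}\label{lem:NoSch}
There is no Scharlemann disk for $P$, even if its interior is allowed to cross $P$ in circles.
\end{lem}
\begin{proof}
Let $D$ be such a disk. If there are circles, surger $S$ along an innermost subdisk of $D$. One of the two resulting spheres is non-separating. By minimality it contains all $p$ points of $S\cap K$, hence all arcs of $\partial D\cap P$, and it meets $D$ in fewer circles. So we may assume there are no circles. Tubing and compressing now gives a sphere homologous to $S$ that meets $K$ in $p-2$ points, a contradiction.
\end{proof}

\subsection{Blocks}

Consider a compact $3$--manifold $W\subset M$ with a sutured structure
$$\partial W=R_-\cup R_+\cup A\cup B.$$
Here $R_-$ and $R_+$ are disjoint surfaces, $A=W\cap\partial M$ is an annulus between two longitudes, and $B$ is a possibly empty union of further annuli. Each annulus joins $R_-$ to $R_+$. We assume that $P$ is transverse to $R_\pm$ and $B$, and meets $B$ in spanning arcs. Let $\widehat W\subset Y_0$ be the union of $W$ and the $2$--handle in $V$ attached along $A$.

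If $P'$ is a union of components of $P\cap W$, let $h(P')$ be the number of arcs in $P'\cap(A\cup B)$, and put
$$\ind(P')=h(P')-2\chi(P').$$
Since $h$ is even, the only components of negative index are disks with $h=0$, which have index $-2$. Let $P_W$ be the union of the components of $P\cap W$ that meet $A$.

\begin{defn}
We call $W$ a {\it block} if $\ind(P_W)<2p$.
\end{defn}

A surface in $W$ is {\it horizontal} if it separates $R_-$ from $R_+$ and its boundary consists of one core circle of each annulus of $A\cup B$. A {\it product annulus} has one boundary circle in each of $R_\pm$. A {\it product disk} is bounded by two spanning arcs of $B$ and an arc in each of $R_\pm$. When we cut along a product disk or annulus, the lower and upper halves of its two copies are added to $R_-$ and $R_+$, and thin strips between the halves are added to $B$.

Part (2) of the next lemma, and the case $B\ne\emptyset$ in general, are needed only for (G2).

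\begin{lem}\label{lem:Block}
{\rm(1)} An incompressible Seifert-like surface $F$ can be isotoped so that $M$ cut along $F$ is a block, with $B=\emptyset$.

{\rm(2)} Let $W$ be an irreducible block, and let $Z\subset W$ be incompressible and either a horizontal surface, a product annulus or a product disk. After an isotopy of $Z$, cutting along $Z$ yields two blocks in the first case and a block in the other cases.
\end{lem}
\begin{proof}
(1) Isotope $F$ so that no circle of $P\cap F$ bounds a disk in $P$. Then no component of $P\cap W$ has negative index. Since $P\cap F$ contains $p/2$ arcs,
$$\ind(P_W)\le\ind(P\cap W)=p-2\left(2-p+\frac p2\right)=2p-4.$$

(2) Isotope $Z$ so that no circle of $P\cap Z$ bounds a disk in $P\cap W$. We can also arrange that $\partial Z$ meets each arc of $P\cap(A\cup B)$ once in the horizontal case, and misses these arcs otherwise. In the product cases, choose the new strips of $B$ to cross once each arc of $P\cap Z$ that runs from $R_-$ to $R_+$, and to miss the rest of $P\cap Z$.

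First cut $P_W$ along the circles of $P_W\cap Z$, the arcs with ends on $A\cup B$, and the arcs from $R_-$ to $R_+$. Each of these arcs raises $h$ by $2$ and $\chi$ by $1$. So the total index is unchanged, and no component of negative index appears. Each remaining arc has both ends on $R_-$ or both on $R_+$. Cutting along it lowers the total index by $2$ and creates at most one disk of index $-2$, which we discard. We end with pieces of non-negative index and total index less than $2p$, and these include all pieces that meet $A$.
\end{proof}

\subsection{Spun surfaces}

Let $W$ be a block and $W^\circ=W-(R_-\cup R_+)$. Give the ends of $W^\circ$ coordinates $(y,t)$ in $R_-\times(-\infty,0]$ and $R_+\times[0,\infty)$ in which $A$, $B$ and $P$ are vertical.

\begin{defn}
A {\it spun surface} is a properly embedded oriented surface $Q\subset W^\circ$, transverse to $P$, such that:

\noindent(i) for $|t|$ large, $Q$ is $\{t\equiv f(y)\bmod1\}$ for some map $f\co R_\pm\to\mathbb R/\mathbb Z$, and is cooriented by $\partial/\partial t$;

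\noindent(ii) $Q\cap A$ consists of longitudes;

\noindent(iii) the arcs of $P\cap B$, directed from $R_-$ to $R_+$, cross $Q$ only positively.
\end{defn}

For example, a compact surface in $W^\circ$ whose boundary consists of longitudes becomes spun when we add infinitely many parallel copies of $R_\pm$.

Label the circles of $Q\cap A$ by the integers, in order from $R_-$ to $R_+$, and let $A_j$ be the annulus between the circles $j$ and $j+1$. The {\it sign} of a label is the sign with which an arc in $A$ from $R_-$ to $R_+$ crosses $Q$ there. Only finitely many labels are negative.

We regard the capping disks of $\widehat Q$ as vertices, named by their labels, and the non-circle components of $P_W\cap Q$ as {\it edges}. An end of an edge that lies on $B$ or escapes to infinity gets the label $\infty$, which counts as positive. A {\it loop} is an edge with the same finite label at both ends. A {\it face} is a component of $P_W$ cut along $Q$.

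An arc of $P_W\cap(A\cup B)$, oriented as part of $\partial P_W$, is {\it rising} if it runs from $R_-$ to $R_+$, and {\it falling} otherwise. Since $P$ and $Q$ are oriented, $\partial P_W$ crosses $Q$ with opposite signs at the two ends of a compact edge. This gives the

\vspace{3pt}\noindent{\bf Parity rule.} {\it The two labels of an edge have the same sign if and only if one end is rising and the other is falling.}\vspace{3pt}

We call $Q$ {\it reduced} if no circle of $P_W\cap Q$ bounds a disk in $P_W$. Any spun surface has only finitely many such circles. Indeed, the circles far out in the ends are parallel to circles of $\partial P_W\cap R_\pm$, and every component of $P_W$ meets $A$.

\section{Properties of spun surfaces}

In this section $W$ is a block. Our goal is to remove the negative labels of a spun surface without lowering its Euler characteristic.

\subsection{Finding a tube disk}

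Call a nonempty finite set $X\subset\mathbb Z$ of labels {\it closed} if its members all have the same sign, and no edge joins a member of $X$ to a label of that sign outside $X$ (possibly $\infty$).

\begin{lem}\label{lem:Clock}
Let $Q$ be a reduced spun surface, let $X$ be a closed set of labels, and put $b=\min X$, $c=\max X$. Then some face is a Scharlemann disk for $Q$, or some face is a tube disk for $Q$ at $A_{b-1}$ or $A_c$.
\end{lem}
\begin{proof}
Shift the labels and choose $q$ so that $X$ and all negative labels lie in $[2,q-1]$, and no edge joins $q$ to a label in $[b,c]$.

We first cut off the ends of $P_W\cap W^\circ$. Each end is a strip or a cylinder. Far out, $Q$ meets a strip in parallel edges, and a cylinder in parallel circles or parallel spirals. Cut along one of these edges or circles, or along a circle that crosses all the spirals in the same direction. Do this far enough out that the labels $0,\dots,q+1$ are untouched. Call a circle of the last kind rising or falling according as it crosses $Q$ positively or negatively, and label its crossings $\infty$, so that the parity rule still holds.

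We obtain a compact surface $P^*\cong P_W$. Its boundary contains $h=h(P_W)$ edges, which we call {\it outer}. The other arcs of $P^*\cap Q$ are {\it inner} edges; let $e$ be their number. The rising and falling parts of $\partial P^*$ are cut by $Q$ into arcs called {\it corners}.

Next we give each corner a time on the clock $\mathbb R/12\mathbb Z$. Choose real numbers $\tau_j$, strictly increasing for $0\le j\le q$, with
$$\begin{array}{lll}
\tau_j=-3\quad(j\le0),\qquad&\tau_{b-1}=0,\qquad&3<\tau_j<4\quad(b\le j<c),\\[2pt]
\tau_j=9\quad(j\ge q),&\tau_c=6,&6<\tau_j<8\quad(c<j<q).
\end{array}$$
A corner in $A_j$ has time $\tau_j$ if it is rising and $-\tau_j$ if it is falling. A corner not in $A$ has time $-3$ if it is rising and $3$ if it is falling.

Put $J_i=[\tau_{i-1},\tau_i]$ and $J_\infty=\{-3\}$. When we travel along $\partial P^*$ past an end of an inner edge with label $i$, the clock moves forward through $J_i$ if the end is rising, and through $-J_i$ if it is falling. The clock makes one full turn along each of the $p$ arcs in $A$. So the lengths of all these intervals add up to $12p$.

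\vspace{3pt}\noindent{\bf Claim.} The two intervals of an inner edge do not overlap: neither meets the interior of the other in $\mathbb R/12\mathbb Z$.\vspace{3pt}

Let $i,j$ be the labels of the edge. If both ends are rising or both are falling, then $i\ne j$ by the parity rule, and the claim is clear. Otherwise $i$ and $j$ have the same sign, and we must compare $J_i$ with $-J_j$. Labels in $[b,c]$ have $J\subset[0,6]$, and all other labels have $J\subset[6,12]$ modulo $12$. So an overlap requires exactly one of the labels, say $i$, to lie in $[b,c]$. Then $j\ne q$ by the choice of $q$. If $c<j<q$, then $-J_j\subset(4,6]$, and an overlap forces $i=c$. For every other $j$ we have $-J_j\subset[0,3]$, and an overlap forces $i=b$. In both cases $i\in X$ and $j\notin X$, which is impossible since $X$ is closed. This proves the claim.

\vspace{3pt}
Now walk along the oriented boundary of a face $D\subset P^*$. Each time an edge takes us from one corner to the next, record the amount in $[0,12)$ by which the clock must be set {\it back}. The sum $w(D)$ of these amounts is a non-negative multiple of $12$.

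An outer edge joins corners with times $3$ and $-3$, so it contributes $6$. For an inner edge, the claim lets us write its intervals as $[r,r']$ and $[s,s']$ with $r\le r'\le s\le s'\le r+12$. One side of the edge leads from time $s$ to time $r'$, and the other from time $r$ to time $s'$. Together they contribute at most
$$(s-r')+(r+12-s')=12-(r'-r)-(s'-s).$$
Since $W$ is a block, $h-2\chi(P^*)<2p$. Therefore
$$\sum_Dw(D)\;\le\;6h+12e-12p\;<\;12\big(\chi(P^*)+e\big)\;=\;12\sum_D\chi(D).$$
So some face $D$ is a disk with $w(D)=0$. It has corners because $Q$ is reduced, and they all have the same time.

This time is not $\pm3$. Otherwise the corners of $D$ would be all rising or all falling, and the labels on $\partial D$ would all be positive, against the parity rule. Any other time determines the annulus $A_j$ containing the corner, so $D$ is a tube disk. The time also determines whether the corner is rising or falling, unless it is $0$ or $6$. Hence $D$ is a Scharlemann disk, or $j=b-1$, or $j=c$.
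\end{proof}

\subsection{Loops and spheres}

\begin{lem}\label{lem:Loop}
Let $Q$ be a reduced spun surface such that no face is a Scharlemann disk. Then:

{\rm(1)} every closed set of labels contains the label of a loop;

{\rm(2)} no loop bounds a disk in $\widehat Q$.
\end{lem}
\begin{proof}
(1) Lemma~\ref{lem:Clock} gives a face whose boundary crosses $A_j$ in both directions, where $j=b-1$ or $c$. Its boundary therefore contains a loop at $j$ and a loop at $j+1$.

(2) Suppose not, and let $\Delta\subset\widehat Q$ be an innermost disk bounded by a loop. No vertex in the interior of $\Delta$ carries a loop. If some of these vertices had sign opposite to that of the vertex on $\partial\Delta$, they would form a closed set, contradicting (1). So all vertices of $\Delta$ have the same sign.

We finish with the standard argument of \cite[Section~2.6]{CGLS}. Number the circles of $\partial P$ by $\mathbb Z/p$ in order along $\partial M$. This numbers the ends of edges, in the same cyclic order around every vertex of $\Delta$. By the parity rule, no edge in $\Delta$ has the same number at both ends. A {\it $v$--cycle} is an embedded cycle of edges that leaves each of its vertices by the end numbered $v$. The loop $\partial\Delta$ is one.

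Among all $v$--cycles in $\Delta$, for all $v$, take one bounding an innermost disk $D$. After reversing the numbering if necessary, turning from the end $v$ into $D$ leads to the end $v+1$. Start at any vertex of $D$ and always leave by the end $v+1$. The resulting path stays in $D$ and never backtracks, so it runs into a $(v+1)$--cycle. That cycle must be $\partial D$ traversed backwards. Thus no edge enters the interior of $D$ from $\partial D$. Since every such path reaches $\partial D$, there are no interior vertices either. So $D\cap Q$ is a Scharlemann disk for $P$ whose interior meets $P$ only in circles. This contradicts Lemma~\ref{lem:NoSch}.
\end{proof}

\begin{lem}\label{lem:Sphere}
Every sphere in the interior of $\widehat W$ is null-homologous in $Y_0$.
\end{lem}
\begin{proof}
Otherwise choose a counterexample $\Sigma$ that meets $V$ in as few meridian disks as possible and, subject to this, meets $P$ in as few curves as possible. It does meet $V$, since $M$ is irreducible. Add parallel copies of $R_\pm$ to $\Sigma\cap M$ to get a spun surface $Q$.

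This surface is reduced, since surgery on $\Sigma$ along an innermost disk in $P_W$ would give a smaller counterexample. No face is a Scharlemann disk. Indeed, its two labels would lie on one component of $\widehat Q$, necessarily $\Sigma$, and tubing and compressing would again give a smaller counterexample. Now the labels of $\Sigma$ of a suitable sign form a closed set. By Lemma~\ref{lem:Loop}, the sphere $\Sigma$ contains a loop that bounds no disk, which is absurd.
\end{proof}

\subsection{Removing the negative labels}

If two spun surfaces agree outside a compact set, we compare their Euler characteristics inside a large compact set, and regard their difference as a compact cycle.

\begin{prop}\label{prop:Positive}
Let $Q$ be a spun surface such that $\widehat Q$ has no sphere components. Then $Q$ can be changed in a compact subset of $W^\circ-B$ to a spun surface $Q_1$ whose labels are all positive, so that $\widehat Q_1$ has no sphere components, $\chi(\widehat Q_1)\ge\chi(\widehat Q)$, and $\widehat Q_1-\widehat Q$ is null-homologous in $Y_0$.
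\end{prop}
\begin{proof}
If $Q$ is not reduced, surger it along an innermost disk in $P_W$. This raises $\chi(\widehat Q)$ by $2$ and creates at most one sphere in $\widehat Q$. We discard that sphere, which is null-homologous by Lemma~\ref{lem:Sphere}. After finitely many such steps $Q$ is reduced, and no labels have been added. It now suffices to lower the number of negative labels, if there are any.

If some face is a Scharlemann disk, call it $D$. If not, apply Lemma~\ref{lem:Clock} to the set of all negative labels, and let $D$ be the resulting face. In either case $D$ is a tube disk at an annulus $A_j$ between labels of opposite signs. Let $Q'$ be $Q$ tubed along $A_j$.

The curve $\partial D$ is essential in $\widehat{Q'}$. This is clear for a Scharlemann disk. In the other case, suppose $\partial D$ bounds a disk in $\widehat{Q'}$. The core circle of $A_j$ meets this disk in a nonempty family of arcs. An outermost one cuts off a subdisk which shows that an edge of $\partial D$ is a loop bounding a disk in $\widehat Q$. This contradicts Lemma~\ref{lem:Loop}(2).

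Since $\widehat Q$ has no spheres, the component of $\widehat{Q'}$ containing the tube is not a torus. So compressing along $D$ creates no sphere. Tubing and compressing has removed a negative label and has preserved the Euler characteristic and the homology class.
\end{proof}

\section{Property G}

We now deduce Theorem~\ref{thm:PropG} from Proposition~\ref{prop:Positive}, treating the Thurston norm first and fiberedness second.

\subsection{The Thurston norm}

\begin{proof}[Proof of Theorem~\ref{thm:PropG}, Property G1]
Let $F$ be a taut Seifert-like surface, and let $W$ be the block given by Lemma~\ref{lem:Block}(1), with the normal of $F$ pointing into $W$ along $R_-$.

No nonempty union of components of $\widehat F$ is null-homologous. Indeed, such a union either meets $K^*$ once or is a closed part of $F$, and $H_2(M)\to H_2(Y_0)$ is injective. By Lemma~\ref{lem:Sphere}, $\widehat F$ has no sphere components, so $x(F)=x(\widehat F)+1$.

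We claim that, for $n\ge1$ and any closed surface $G\subset Y_0$,
\begin{equation}\label{eq:Disjoint}
G\cap\widehat F=\emptyset\ \text{ and }\ [G]=n[\widehat F]\quad\Longrightarrow\quad x(G)\ge n\,x(\widehat F).
\end{equation}
By Lemma~\ref{lem:Sphere} we may assume that $G$ has no sphere components. Make $G\cap M$ spun by adding parallel copies of $F$, apply Proposition~\ref{prop:Positive}, and delete all but finitely many of the unchanged copies. For some $m\ge n$ we get a compact surface $Q\subset M$ with
$$[\widehat Q]=m[\widehat F],\qquad x(\widehat Q)\le x(G)+(m-n)\,x(\widehat F).$$
All boundary circles of $Q$ are positive, so there are exactly $m$ of them. As $\widehat Q$ has no spheres, $x(Q)=x(\widehat Q)+m$. By (T), $Q$ is a union of $m$ Seifert-like surfaces homologous to $F$, so $x(Q)\ge m\,x(F)$. Thus $x(\widehat Q)\ge m\,x(\widehat F)$, and (\ref{eq:Disjoint}) follows.

Next, $\widehat F$ is incompressible. Otherwise compress a parallel copy of it. If the compressed component is a torus, we obtain a sphere forbidden by Lemma~\ref{lem:Sphere}. If not, $x$ drops, contradicting (\ref{eq:Disjoint}).

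Finally, let $G$ be a norm minimizing surface homologous to $\widehat F$ that meets $\widehat F$ in as few circles as possible. None of these circles bounds a disk in $\widehat F$, or we could surger $G$. By incompressibility, none bounds a disk in $G$. Hence the oriented cut-and-paste sum $G_n$ of $G$ with $n$ parallel copies of $\widehat F$ satisfies $x(G_n)=x(G)+n\,x(\widehat F)$.

In $G_n$, a sheet passes from one copy of $\widehat F$ to an adjacent one whenever it crosses $G\cap\widehat F$, going up or down according to the sign of the crossing. Every loop in $\widehat F$ has intersection number zero with $G$. So when $n$ is large, a middle sheet closes up to a surface isotopic to $\widehat F$. Then $G_n$ can be isotoped off $\widehat F$, and (\ref{eq:Disjoint}) gives $x(G_n)\ge(n+1)\,x(\widehat F)$. Therefore $x(G)\ge x(\widehat F)$, and $\widehat F$ is taut.
\end{proof}

\subsection{Fiberedness}

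We say that a block $W$ is a {\it product} if $W\cong R_-\times[0,1]$ with $R_-$ and $R_+$ as bottom and top, and likewise for $\widehat W$.

\begin{prop}\label{prop:Product}
Let $W$ be a block such that $\widehat W$ is a product $C\times[0,1]$, where $C$ is connected and not a sphere. Then $W$ is a product.
\end{prop}
\begin{proof}
The block $W$ is the exterior of the proper arc $\beta=K^*\cap\widehat W$, so it is irreducible. We use induction on $3g(C)+|\partial C|$.

Suppose first that $C$ is a disk. Then $R_-\cup B\cup R_+$ is an annulus, and it contains $p$ arcs of intersection with $P$. All of them are spanning arcs, since an outermost inessential arc would contradict Lemma~\ref{lem:NoSch}. So $h(P_W)\ge2p$, and $\ind(P_W)<2p$ forces some component of $P_W$ to be a disk. Its boundary crosses $A$ always in the same direction, so it compresses the torus $\partial W$. Hence $\beta$ is an unknotted arc in the ball $\widehat W$, and $W$ is a product.

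Now suppose that $C$ is not a disk.

\vspace{3pt}\noindent{\bf Step 1.} {\it Two spun surfaces.} Identify $\widehat W-(\widehat R_-\cup\widehat R_+)$ with $C\times\mathbb R$ so that the arcs of $P\cap B$ are vertical and so that, for $|t|$ large, $P$ is vertical and $V$ is vertical over a fixed disk in $C$. Choose a non-separating circle or proper arc $\gamma\subset C$ missing this disk. Let $f\co C\to\mathbb R/\mathbb Z$ equal $1/4$ outside a thin neighborhood of $\gamma$ and run once around the circle across this neighborhood. Consider the surfaces
$$\{t\equiv f(y)\bmod1\}\quad\text{and}\quad\{t\equiv-f(y)\bmod1\},$$
both cooriented upwards. They meet in curves parallel to $\gamma$, and their oriented sum consists of one copy of $C$ in each slab $C\times[\frac k2,\frac{k+1}2]$, $k\in\mathbb Z$.

After a small isotopy, each of the two meets $W^\circ$ in a spun surface. Apply Proposition~\ref{prop:Positive} to them separately, and put the resulting surfaces $Q_+$ and $Q_-$ in general position, disjoint on $A$. If a circle of $Q_+\cap Q_-$ bounds a disk in one of $Q_\pm$, surger the other along an innermost such disk, and discard the sphere if one appears in its capped-off surface. The conclusions of Proposition~\ref{prop:Positive} persist. So we may assume that there are no such circles.

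\vspace{3pt}\noindent{\bf Step 2.} {\it Their sum cuts $\widehat W$ into products.} Choose an integer $n$ so that for $|t|\ge n-1$ nothing has been changed and $V$ is vertical. Let $\Sigma$ be the part of the oriented sum of $\widehat Q_+$ and $\widehat Q_-$ in $C\times[-n,n]$. Then $\chi(\Sigma)\ge4n\chi(C)$, and $\Sigma$ meets $\beta$ in $4n$ points, all positive.

The degree over $C$ of a component of $\Sigma$ equals its number of intersections with $\beta$, and also its number of boundary circles on each annulus of $B$. Each component separates $C\times\mathbb R$, so its degree is $0$ or $1$. A component of degree $0$ is a closed surface in $W$. It is made of pieces of $Q_\pm$, none of which is a disk or a sphere, so it has $\chi\le0$. Each of the $4n$ components of degree $1$ has genus at least $g(C)$, so it has $\chi\le\chi(C)$.

All these inequalities must be equalities. Thus the components of degree $0$ are tori, whose pieces are annuli or tori. The components of degree $1$ have genus $g(C)$. They are incompressible, since a compression would produce a component of degree $1$ and smaller genus. By (W) they cut $\widehat W$ into products. Call them $\widehat R_1,\dots,\widehat R_{4n}$, in order along $\beta$.

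The surfaces $R_i=\widehat R_i\cap W$ are horizontal. They are incompressible in $W$, since a compressing disk would give a sphere meeting $\beta$ once. By Lemma~\ref{lem:Block}(2), the region $W_i\subset W$ between $R_i$ and $R_{i+1}$ is isotopic to a block. The regions below $R_1$ and above $R_{4n}$ are collars. So it suffices to show that each $W_i$ is a product.

\vspace{3pt}\noindent{\bf Step 3.} {\it Each $W_i$ contains a product disk or annulus.} Up to isotopy, $\widehat Q_+$ is recovered from its pieces in the sum by inserting a thin annulus or rectangle between the two sheets at each circle or arc of $Q_+\cap Q_-$. The part of this surface in the interior of $\widehat W_i$ consists of such annuli and rectangles, together with pieces of the tori. The tori involve no arcs of $Q_+\cap Q_-$. So the closure of this part is a disjoint union of rectangles, annuli and tori in $W_i-A$.

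Take a loop in the interior of $\widehat W_i$ whose projection to $C$ meets $\gamma$ algebraically once. It meets $\widehat Q_+$ algebraically $\pm1$ times, as one sees by moving it far up. So it has nonzero intersection number with one of these rectangles, annuli or tori, say $Z$. The loop can be homotoped within $\widehat W_i$ into $\widehat R_i$, and also into $\widehat R_{i+1}$. Hence $Z$ meets both surfaces, each in a non-separating arc or circle. Thus $Z$ is a product disk or an incompressible product annulus.

By Lemma~\ref{lem:Block}(2), cutting $W_i$ along $Z$ gives a block $W'$, after an isotopy. By (W), $\widehat{W'}$ is a product over the surface obtained by cutting $C$ along a non-separating arc or circle. That surface is connected, has boundary, and has a smaller value of $3g+|\partial|$. By induction $W'$ is a product. So is $W_i$, which is obtained from $W'$ by gluing along two vertical annuli or rectangles.
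\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PropG}, Property G2]
Suppose that $Y_0$ fibers over $S^1$ with fiber $C$ in the class $[\widehat F]$. The fiber is connected, since $[\widehat F]\cdot K^*=1$. Replace $F$ by a taut Seifert-like surface in the same class. By Property G1 and its proof, $\widehat F$ is incompressible and has no sphere components. It lifts to the infinite cyclic cover $C\times\mathbb R$, so $C$ is not a sphere.

By (W), each lifted component is isotopic to a level. So every component of $\widehat F$ meets $K^*$, and $F$ is connected. Let $W$ be the block obtained by cutting $M$ along $F$. Then $\widehat W$ is the region between two consecutive lifts of $\widehat F$, hence a product. By Proposition~\ref{prop:Product}, $W$ is a product. Therefore $K$ is fibered with fiber $F$.
\end{proof}

\begin{rem}
Apart from ensuring $p>0$, the hypothesis that $S$ is non-separating was used only in Lemma~\ref{lem:NoSch}. That lemma also holds if $Y$ is reducible, $Y$ has no lens space summand, and $S$ is an essential sphere meeting $K$ minimally. Indeed, a Scharlemann disk that crosses its annulus once gives an isotopy lowering $p$, and any other gives a lens space summand. So the same proof yields Property G for null-homologous knots with irreducible complement in such manifolds. This includes the reducible case treated by Gabai. Ni \cite{NiG} conjectures that the condition on lens spaces is unnecessary; we do not prove this.
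\end{rem}

\end{document}
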